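# A short proof of second-derivative blow-up for the Stokes system with Navier boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Liang and Tsai constructed, for each $q>1$, a finite energy Stokes flow in the half space with Navier boundary condition whose velocity and gradient are bounded, but whose second derivatives are not in $L^q$ near the boundary, away from the support of the data. We give an elementary proof that uses no Stokes kernel and no Besov spaces. It produces one solution, with continuous data, that works for all $q>1$ and on every normal segment over an open part of the boundary. An independent appendix gives a short treatment of their Poisson kernel.

## 1. Introduction

Let $n\ge2$. Write $x=(x',y)\in\mathbb R^n_+=\mathbb R^{n-1}\times(0,\infty)$ and $u=(u',u_n)$. Primes always denote tangential objects. We consider

$$
\begin{aligned}
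&\partial_tu-\Delta u+\nabla p=0,\qquad \operatorname{div}u=0 &&(y>0),\\
&\partial_yu'-\alpha u'=a',\qquad u_n=a_n &&(y=0).
\end{aligned}\tag{1}
$$

As in [3], a field $u\in L^1_{\rm loc}(\overline{\mathbb R^n_+}\times\mathbb R)$ is a *very weak solution* if

$$
\begin{aligned}
\iint u\cdot(\partial_t+\Delta)\Phi\,dx\,dt&=\iint_{y=0}(a'\cdot\Phi'-a_n\partial_y\Phi_n)\,dx'dt,\\
\int u\cdot\nabla\Psi\,dx&=-\int_{y=0}a_n\Psi\,dx'\qquad\text{for a.e. }t.
\end{aligned}\tag{2}
$$

Here $\Psi\in C^1_c(\overline{\mathbb R^n_+})$ is arbitrary, and $\Phi\in C^{2,1}_c(\overline{\mathbb R^n_+}\times\mathbb R)$ is any divergence-free field satisfying the homogeneous boundary conditions. Smooth solutions of (1) satisfy (2) by Green's formula. Put
$$Q_R^+=\{|x'|<R\}\times(0,R)\times(1-R^2,1).$$

### Previous results

The main result of Chen, Liang and Tsai is the following.

**Theorem A** ([3, Theorem 1.2]). *Let $n\ge2$, $\alpha>0$ and $1<q\le\infty$. There is a very weak solution of (1) in $\mathbb R^n_+\times(0,2)$, with bounded, compactly supported data $a$ vanishing for $|x'|<1$, such that*
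$$
\sup_{0<t<2}\int_{\mathbb R^n_+}|u|^2dx+\int_0^2\!\!\int_{\mathbb R^n_+}|\nabla u|^2dx\,dt<\infty,
$$
$$
u,\nabla u\in L^\infty(Q_1^+),\qquad \nabla^2u\notin L^q(Q^+_{1/2}).
$$

The idea of creating a singularity by a distant boundary flux that is rough in time is due to Kang [5], for the no-slip condition. It was developed by Chang–Kang [1, 2], Kang–Lai–Lai–Tsai [6] and Kang–Min [7], using kernel estimates. Shear flows give simpler examples (Seregin–Šverák [9]; [3, Theorem 1.4]), but they have infinite energy and so do not prove Theorem A.

The only proof of Theorem A that I know is the original one, and the later paper [4] refers to [3] for these examples. That proof has four ingredients:

1. the Poisson kernel of (1), whose friction part is built from seven iterated integrals;
2. pointwise estimates for its derivatives, resting on estimates of Solonnikov;
3. an asymptotic expansion of a singular integral of a Gaussian;
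4. a Littlewood–Paley estimate for heat potentials, applied to a bounded function outside $\dot B^{1/2-1/(2q)}_{q,q}$ taken from [2].

The case $n=2$ needs separate arguments. The shear flow example in [3] also uses ingredient 4.

### What is new

We prove the following stronger theorem without any of these ingredients, by one argument for all $n\geq 2$.

**Theorem 1.** *Let $n\ge2$, $\alpha>0$ and $I=(t_0,t_1)$ with $0<t_0<t_1<2$. There is a real very weak solution $u$ of (1) in $\mathbb R^n_+\times\mathbb R$ with the following properties.*

*(i) The data $a=(0,a_n)$ are continuous and compactly supported in $\{x_1<-1\}\times\bar I$, and $u=0$ for $t\le t_0$.*

*(ii) The functions $u$ and $\nabla u$ are continuous up to the boundary, the boundary conditions hold pointwise, and*
$$\sup_{t\le2}\big(\|u(t)\|_{W^{1,\infty}(\mathbb R^n_+)}+\|u(t)\|_{H^1(\mathbb R^n_+)}\big)<\infty .$$

*(iii) The Hessian $\nabla^2u$ is continuous for $y>0$, and $\sup_{x',\,t\le2}\int_0^\infty|\nabla^2u|\,dy<\infty$.*

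*(iv) For every $|x'|<1$, $t\in I$, $\delta>0$ and $1<q\le\infty$,*
$$\partial_y^2u_1(x',\cdot,t)\notin L^q(0,\delta).$$

Theorem A follows by taking $I=(\frac34,\frac78)$ and applying Fubini's theorem. By (iii), the range $q>1$ is exact for this solution.

The proof uses smooth data oscillating in time with frequency $N^2$. They produce a flow that is bounded in $W^{1,\infty}\cap H^1$, while $\partial_y^2u_1$ has size $N$ in a layer of width $1/N$. Because the data are smooth, these facts follow from absolutely convergent Fourier integrals. We then add a sparse sequence of such flows.

The two-exponential ansatz below goes back to Solonnikov [10] and is also the starting point of [3]. The layer is Stokes's classical oscillatory boundary layer, and the summation is the classical gliding hump argument.

## 2. Proof of Theorem 1

Constants $C$ depend only on $n$, $\alpha$ and the functions $f,\chi$ fixed in Step 2.

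### Step 1. Exponential solutions

For $\xi\in\mathbb R^{n-1}$ and $\operatorname{Re}\lambda\ge1$, put $r=|\xi|$ and $b=\sqrt{\lambda+r^2}$, with $\operatorname{Re}b>0$. Then
$$
\operatorname{Re}b\ge\max(r,|b|/2),\qquad |b|\le(1+r)|\lambda|^{1/2}. \tag{3}
$$
Define
$$
m=\frac{r(r+\alpha)}{\lambda+\alpha(b-r)}=\frac{r(r+\alpha)}{\lambda}\cdot\frac{b+r}{b+r+\alpha}, \tag{4}
$$
$$
W(y)=(1+m)e^{-ry}-me^{-by},\qquad v_{\xi,\lambda}(x)=e^{ix'\cdot\xi}\,(i\xi\,\partial_yW,\ r^2W).
$$

The field $v=v_{\xi,\lambda}$ is divergence free. Its $e^{-ry}$ part is the gradient of the harmonic function $\varphi=-r(1+m)e^{ix'\cdot\xi-ry}$. Its $e^{-by}$ part is annihilated by $\lambda-\Delta$. Also $W(0)=1$ and
$$
(\partial_y^2W-\alpha\partial_yW)(0)=r(r+\alpha)-m\big(\lambda+\alpha(b-r)\big)=0 .
$$
Thus $e^{\lambda t}v$ solves (1), with pressure $-\lambda e^{\lambda t}\varphi$ and data $(0,\,r^2e^{ix'\cdot\xi+\lambda t})$.

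The last factor in (4) has modulus at most $1$. By (3), it follows that $|mb^k|\le C(1+r)^{k+2}$ for $k=0,1,2$. Therefore
$$
|\partial_y^kW|\le C(1+r)^{k+2}e^{-ry}\quad(k\le2),\qquad |\partial_y^3W|\le C(1+r)^4\rho(y),
$$
where $\rho(y)=re^{-ry}+|b|e^{-|b|y/2}$. Hence, with $C$ independent of $\lambda$,
$$
|v|+|\nabla v|\le Cr(1+r)^4e^{-ry},\qquad |\nabla^2v|\le C(1+r)^5\rho(y). \tag{5}
$$

### Step 2. Localized oscillating solutions

Fix a nonzero $f\in C_c^\infty(\mathbb R^{n-1})$ with $f\ge0$ and support in $\{x_1<-1\}$. Fix $\chi\in C_c^\infty(\mathbb R)$ that is positive on $I$ and zero elsewhere. By Fourier inversion,
$$
f(x')=\int e^{ix'\cdot\xi}F(\xi)\,d\xi,\qquad \chi(t)=\int e^{(1+is)t}X(1+is)\,ds,
$$
where $X(\mu)=\frac1{2\pi}\int e^{-\mu t}\chi(t)\,dt$. Both $F$ and $s\mapsto X(1+is)$ are Schwartz functions. For $N\ge1$ set
$$
u^N(x,t)=\operatorname{Re}\iint e^{\lambda t}v_{\xi,\lambda}(x)F(\xi)X(\mu)\,d\xi\,ds,
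\qquad \mu=1+is,\quad\lambda=\mu+iN^2. \tag{6}
$$
All $x$-derivatives of $v$ and $\varphi$ grow at most polynomially in $(\xi,s)$, so we may differentiate under the integral. Thus $u^N$ is smooth up to the boundary and solves (1) with data
$$
a'=0,\qquad a_n=-\Delta'f(x')\,\chi(t)\cos(N^2t).
$$

**Lemma.** *The solutions $u^N$ satisfy:*

*(a) $u^N=0$ for $t\le t_0$;*

*(b) $\|u^N(t)\|_{W^{1,\infty}}+\|u^N(t)\|_{H^1}\le Ce^t$;*

*(c) $|\nabla^2u^N|\le Ce^t\min(N,1/y)$ and $\int_0^\infty|\nabla^2u^N|\,dy\le Ce^t$;*

*(d) for each $|x'|<1$ and $t\in I$,*
$$\liminf_{N\to\infty}\int_0^{1/N}|\partial_y^2u^N_1(x',y,t)|\,dy>0 .$$

*Proof.* (a) Fix $\xi$, $x$ and $t\le t_0$. By (4) and (5), $v$ is holomorphic and bounded as a function of $\mu$ for $\operatorname{Re}\mu\ge1$. Two integrations by parts in $X$ give $|e^{\lambda t}X(\mu)|\le C|\mu|^{-2}$ there. Close the line $\operatorname{Re}\mu=1$ by a large semicircle to the right. Cauchy's theorem shows that the $s$-integral in (6) is zero.

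(b) The $W^{1,\infty}$ bound is immediate from (5). For fixed $s$, Plancherel's theorem and (5) give
$$
\Big\|\int v_{\xi,\lambda}F\,d\xi\Big\|_{H^1}^2\le C\int\!\!\int_0^\infty r^2(1+r)^8e^{-2ry}|F|^2\,dy\,d\xi\le C .
$$
Now apply Minkowski's inequality in $s$.

(c) We have $\int_0^\infty\rho\,dy\le3$ and $\rho\le3/y$. Since $|\lambda|\le N^2(2+|s|)$, (3) also gives
$$
\rho\le r+|b|\le2N(1+r)(2+|s|)^{1/2}. \tag{7}
$$
Insert these bounds in (5) and integrate against $|FX|$.

(d) Put $y=z/N$ and $\omega=e^{i\pi/4}$. By (6), the integral in (d) equals $\int_0^1|\operatorname{Re}(e^{iN^2t}J_N(z))|\,dz$, where
$$
J_N(z)=\iint e^{ix'\cdot\xi+\mu t}\,i\xi_1\,\frac{(\partial_y^3W)(z/N)}{N}\,F(\xi)X(\mu)\,d\xi\,ds .
$$
Fix $(\xi,s)$ and let $N\to\infty$. Then $b/N\to\omega$, and (4) gives $m\to0$ and $mb^2\to r(r+\alpha)$. Hence
$$
\frac{(\partial_y^3W)(z/N)}{N}=mb^2\,\frac bN\,e^{-bz/N}-\frac{(1+m)r^3}{N}e^{-rz/N}\longrightarrow r(r+\alpha)\,\omega e^{-\omega z}.
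$$
By (5) and (7), dominated convergence applies in $(z,\xi,s)$. Writing $\Lambda$ for the Fourier multiplier $|\xi|$, we obtain
$$
J_N\to\chi(t)\kappa(x')\,\omega e^{-\omega z}\quad\text{in }L^1(0,1),\qquad \kappa=\partial_1(-\Delta'f+\alpha\Lambda f).
$$

The multiplier $e^{-ry}$ is convolution with the Poisson kernel of the Laplacian,
$$\pi_y(x')=c_ny\,(|x'|^2+y^2)^{-n/2},\qquad c_n>0 .$$
Thus, off the support of $f$,
$$\Lambda f(x')=-\partial_y(\pi_y*f)(x')\big|_{y=0}=-c_n\int\frac{f(\eta)}{|x'-\eta|^{n}}\,d\eta .$$
For $|x'|<1$ we have $x_1>\eta_1$ on that support, and so
$$
\kappa(x')=\alpha nc_n\int\frac{x_1-\eta_1}{|x'-\eta|^{n+2}}f(\eta)\,d\eta>0 .
$$
The lower limit in (d) is therefore at least
$$
\chi(t)\kappa(x')\min_{0\le\vartheta\le2\pi}\int_0^1e^{-z/\sqrt2}\,\big|\cos(\vartheta-z/\sqrt2)\big|\,dz>0.\qquad\square
$$

### Step 3. Summation

Let $N_j=2^{2^j}$, so that $N_j=N_{j-1}^2$. Define
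$$
u=\sum_{j\ge1}\frac{u^{N_j}}{j!},\qquad a_n=-\Delta'f(x')\,\chi(t)\sum_{j\ge1}\frac{\cos(N_j^2t)}{j!}.
$$
By (b), the first series converges in $W^{1,\infty}\cap H^1$, locally uniformly in $t$. The second converges uniformly. So (2) and the pointwise boundary conditions pass to the limit. Together with (a), this proves (i) and (ii). By (c), the series of second derivatives converges locally uniformly for $y>0$, and (iii) holds.

For (iv), fix $|x'|<1$ and $t\in I$. Write $g=\partial_y^2u_1(x',\cdot,t)$ and $g_l=\partial_y^2u_1^{N_l}(x',\cdot,t)$. By (c), the integral $\int_0^{1/N_j}|g_l|\,dy$ is at most $CN_l/N_j\le C/N_{j-1}$ when $l<j$, and at most $C$ when $l>j$. Since $\sum_{l>j}j!/l!\le1/j$,
$$
j!\int_0^{1/N_j}|g|\,dy\ \ge\ \int_0^{1/N_j}|g_j|\,dy-\frac{C\,j!}{N_{j-1}}-\frac Cj .
$$
By (d), the right side has a positive lower limit as $j\to\infty$. If $g$ were in $L^q(0,\delta)$ for some $1<q\le\infty$, Hölder's inequality would bound the left side, for large $j$, by
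$$j!\,N_j^{-(1-1/q)}\|g\|_{L^q(0,\delta)}\longrightarrow0 .$$
This contradiction proves (iv), and completes the proof of Theorem 1. $\blacksquare$

**Remark (the shear flow).** The same argument proves [3, Theorem 1.4]. Take $b=\sqrt\lambda$ and
$$v=\Big(1-\frac{\alpha}{b+\alpha}e^{-by}\Big)e_1 .$$
Then $e^{\lambda t}v$ solves (1) with pressure $-\lambda e^{\lambda t}x_1$ and $a=0$. We have
$$|v|\le2,\qquad|\nabla v|\le\alpha,\qquad|\nabla^2v|\le\alpha|b|e^{-|b|y/2},$$
and $N^{-1}(\partial_y^2v_1)(z/N)\to-\alpha\omega e^{-\omega z}$. Omit $F$ and the $\xi$-integral from (6). Steps 2 and 3 then give all conclusions of Theorem 1 except the $H^1$ bound, with $a\equiv0$. Since $u\cdot\nabla u=0$, this flow also solves the Navier–Stokes equations.

## Appendix. The Poisson kernel

The proof above does not use the kernel theorem [3, Theorem 1.1]. That theorem gives an explicit convolution formula which produces smooth solutions from $C_c^\infty$ data, and very weak solutions from compactly supported $L^q$ data, $q>1$. We show that these statements also have a short proof if the kernel is kept in factored form.

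The form is modelled on Ukai's formula [12]; see Saal [8] for solution formulas with homogeneous Robin conditions. As in [3], denominators containing $\alpha$ are written as Laplace integrals. We use the classical fact that the Riesz transforms $R=\nabla'\Lambda^{-1}$ are bounded on $L^q(\mathbb R^{n-1})$ for $1<q<\infty$ [11].

Let $\alpha\ge0$. Let $E$ be the fundamental solution of $-\Delta$ on $\mathbb R^n$, and $\Gamma$ the heat kernel, extended by zero to $t\le0$. Convolutions are in $(x',t)$, or in $x'$ alone if a factor does not depend on $t$. Put
$$h_z=-2\partial_z\Gamma(x',z,t),\qquad K_{w,z}=\pi_w*h_z,\qquad K_{0,z}=h_z,$$
and define three nonnegative functions of $(x',t)$:
$$
A_y=\int_0^\infty e^{-\alpha z}K_{0,y+z}\,dz,\qquad B=\int_0^\infty e^{-\alpha z}K_{z,z}\,dz,\qquad L_y=\int_0^yK_{y-z,z}\,dz .
$$

**Theorem 2.** *For $a\in C_c^\infty(\mathbb R^{n-1}\times\mathbb R)^n$, let $c=a'-\nabla'a_n-\alpha Ra_n$ and $\theta=B*\operatorname{div}'c$. Then*
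$$
\begin{aligned}
u_n&=\pi_y*a_n+L_y*\theta,\qquad u'=-Ru_n-A_y*(c+R\theta),\\
p&=2E(\cdot,y)*\partial_ta_n+\pi_y*R\cdot(c-\alpha B*c)
\end{aligned}\tag{8}
$$
*is a solution of (1), smooth up to the boundary. For $1<q<\infty$,*
$$
\|e^{-t}u(\cdot,y,\cdot)\|_{L^q}\le C_{n,\alpha,q}\log(2+1/y)\,\|e^{-t}a\|_{L^q}. \tag{9}
$$
*With derivatives placed on the kernels, the formula for $u$ gives a very weak solution for every compactly supported $a\in L^q$, $q>1$.*

*Proof.* Write $\tilde g=\iint e^{-ix'\cdot\xi-\lambda t}g\,dx'dt$ for $\operatorname{Re}\lambda=1$, and keep the notation $r,b$. The classical transforms of $\pi_w$ and $h_z$ give $\tilde K_{w,z}=e^{-rw-bz}$. In particular $\|e^{-t}K_{w,z}\|_{L^1}=e^{-z}$, so the integrals defining $A_y$, $B$ and $L_y$ converge in this weighted norm. Their transforms are
$$
\tilde A_y=\frac{e^{-by}}{b+\alpha},\qquad\tilde B=\frac1{b+r+\alpha},\qquad \tilde L_y=\ell(y):=\frac{e^{-ry}-e^{-by}}{b-r}.
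$$
Note that $|\ell|\le1$, $\ell(0)=0$, $(\partial_y+r)\ell=e^{-by}$ and $(b^2-\partial_y^2)\ell=(b+r)e^{-ry}$.

*The equations.* Let $\phi=-2E(\cdot,y)*a_n$. The potential flow $\nabla\phi=(-R,1)\,\pi_y*a_n$, with pressure $-\partial_t\phi$, is smooth up to the boundary. It solves (1) with data $(\nabla'a_n+\alpha Ra_n,\,a_n)$. It remains to show that the rest $(U,P)$ of (8) is a smooth solution with data $(c,0)$.

Write $R$ also for its symbol $i\xi/r$. We have $(b+r+\alpha)\tilde\theta=i\xi\cdot\tilde c$ and
$$
\tilde U'=-R\tilde\theta\ell-\frac{\tilde c+R\tilde\theta}{b+\alpha}e^{-by},\qquad \tilde U_n=\tilde\theta\ell,\qquad \tilde P=\frac{b+r}{r}\,\tilde\theta e^{-ry}.
$$
These functions and all their $y$-derivatives decay rapidly in $(\xi,\lambda)$, uniformly for $y\ge0$. This gives smoothness. The identities for $\ell$, together with $i\xi\cdot R=-r$, give
$$
(b^2-\partial_y^2)\tilde U=(-R,1)(b+r)\tilde\theta e^{-ry}=-(i\xi,\partial_y)\tilde P,
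$$
$$
i\xi\cdot\tilde U'=\tilde\theta\,(r\ell-e^{-by})=-\partial_y\tilde U_n .
$$
At $y=0$ they give $\tilde U_n=0$ and $(\partial_y-\alpha)\tilde U'=-R\tilde\theta+(\tilde c+R\tilde\theta)=\tilde c$. This verifies (1).

*The estimate.* Put $\|K\|_*=\|e^{-t}K\|_{L^1}$. For $k\le2$ we claim that
$$
\|\nabla'^kK_{w,z}\|_*\le C(w+z)^{-k}e^{-z/2}. \tag{10}
$$
If $w\ge z$, use $\|\nabla'^k\pi_w\|_{L^1}=Cw^{-k}$. If $w<z$, differentiate $h_z$ instead. Since $t+z^2/(8t)\ge z/2$,
$$
\|\nabla'^kh_z\|_*\le C\int_0^\infty z\,t^{-(3+k)/2}e^{-t-z^2/(4t)}dt\le Cz^{-k}e^{-z/2},
$$
which proves (10).

Under convolution the indices of $K$ add. Thus $A_y*B$ is an integral of $K_{\zeta,\,y+z+\zeta}$ over $z,\zeta>0$, and $L_y*B$ is an integral of $K_{y-z+\zeta,\,z+\zeta}$ over $0<z<y$, $\zeta>0$. The weights are at most $1$. In both cases the indices sum to at least $(y+z+\zeta)/2$. Setting $\sigma=z+\zeta$ in these double integrals, we get from (10)
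$$
\|\nabla'^k(A_y*B)\|_*+\|\nabla'^k(L_y*B)\|_*\le C\int_0^\infty\frac{\sigma e^{-\sigma/2}}{(y+\sigma)^k}\,d\sigma\qquad(k\le2).
$$
Likewise,
$$
\|\nabla'^kA_y\|_*\le C\int_0^\infty\frac{e^{-z/2}}{(y+z)^k}\,dz\qquad(k\le1).
$$
All these integrals are at most $C\log(2+1/y)$. Up to Riesz transforms, $u$ is a linear combination of convolutions of the components of $a$ with these kernels and with $\pi_y$. Young's inequality now gives (9).

Finally, let $a\in L^q$ have compact support; we may assume $q<\infty$. Mollify $a$. By (9), the corresponding smooth solutions converge in $L^q_{\rm loc}(\overline{\mathbb R^n_+}\times\mathbb R)$, so (2) passes to the limit. $\blacksquare$

The kernel in (8) is the kernel of [3] in a different form. With $\lambda$ in place of $is$, the function $\psi$ in [3, (3.4)] equals $-r^{-1}\big(\tilde a_n+\tilde\theta/(b-r)\big)$. Substituting it in [3, (3.3), (3.5)], whose inverse transforms define that kernel, gives the transform of (8).
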